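\documentclass[11pt, letterpaper]{article}
\usepackage{amsmath, amsthm, amssymb, fullpage, times, enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\zo}{\{0,1\}}
\newcommand{\adeg}{\widetilde{\operatorname{deg}}}
\newcommand{\E}{\operatorname{\mathbb{E}}}
\newcommand{\AND}{\mathsf{AND}}
\newcommand{\OR}{\mathsf{OR}}
\newcommand{\enc}{\operatorname{enc}}
\newcommand{\dec}{\operatorname{dec}}
\newcommand{\eps}{\varepsilon}
\newcommand{\iu}{\mathbf{i}}

\title{A Simple Proof of the Nearly Optimal Lower Bound\\ on the Approximate Degree of AC$^0$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bun and Thaler (FOCS 2017) proved that AC$^0$ contains functions of approximate degree $\Omega(n^{1-\delta})$ for every $\delta>0$. Their main theorem turns a function of $n$ variables with approximate degree $d$ into a function of $O(n\log^4 n)$ variables with approximate degree $\Omega(n^{1/3}d^{2/3}\log n)$, at a small cost in circuit depth and DNF width.

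We give a short, self-contained proof of this theorem, with the stronger bound $\Omega(\sqrt{nd}\,\log n)$. We average an approximating polynomial over a list of independent samples from a randomly weighted alphabet. Biasing the weights by a power of their sum makes the normalization cancel exactly. This removes the large deviation bound and the correction step on which earlier proofs rest, and no dual polynomials need to be composed. With other parameters, the same argument proves Sherstov's theorem that DNFs of constant width can have approximate degree $\Omega(n^{1-\delta})$.
\end{abstract}

\section{Introduction}

For a Boolean function $f\colon\zo^n\to\zo$, let $\adeg_\eps(f)$ be the smallest degree of a real polynomial $p$ with $|p(x)-f(x)|\le\eps$ for all $x\in\zo^n$. The \emph{approximate degree} of $f$ is $\adeg(f):=\adeg_{1/3}(f)$, and it never exceeds $n$. Lower bounds on this quantity yield lower bounds in quantum query complexity and communication complexity, as well as secret sharing schemes; see the survey~\cite{survey}.

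For over a decade, the best lower bound for a function in AC$^0$ was roughly $n^{2/3}$, due to Aaronson and Shi~\cite{as}. Bun and Thaler~\cite{bt} raised it to $\Omega(n^{1-\delta})$ by iterating a hardness amplification theorem. The purpose of this paper is to prove their theorem by a direct averaging argument.

\subsection{Prior Work}

\subsubsection{Proofs via Dual Polynomials}

The hard function of~\cite{bt} reads a list of $N$ symbols, records which symbols occur, and applies $f\circ\AND_{O(\log n)}$ to the record. Its analysis first uses a symmetrization lemma of Ambainis and an encoding lemma of Sherstov to pass to $f\circ\AND\circ\OR_N$ on inputs of Hamming weight at most $N$. It then constructs a dual polynomial for $\OR$ with decaying tails and composes it with dual polynomials for $\AND$ and $f$. The result puts some mass on forbidden inputs of weight above $N$. A combinatorial estimate shows that this mass is exponentially small, and a construction of Razborov and Sherstov~\cite{rs} removes it.

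Bun, Kothari, and Thaler~\cite{bkt} observed that the tails for $\OR$ can be made to decay exponentially. This gave the tight bound $\tilde\Omega(n^{3/4})$ for Surjectivity, which is the case $f=\AND$. The most streamlined account of the method that we know is in~\cite{survey}. It has been extended to large error~\cite{large} and to threshold degree and sign-rank~\cite{sw}. Sherstov~\cite{dnf} reached $\Omega(n^{1-\delta})$ with DNFs of constant width, using a new number-theoretic amplification. To our knowledge, every one of these proofs bounds the mass on heavy inputs by an exponentially small quantity and then corrects for it.

\subsubsection{Averaging and Moment Matching}

Several of our ingredients are familiar. Sherstov~\cite{andor} averages an approximating polynomial over random encodings of the input of an outer function. So do Pednekar and Podder~\cite{pp} in their recent composition theorem. Both works concern block composition, which cannot by itself improve the exponent of approximate degree. The observation that a monomial has high degree in only a few blocks underlies the dual block method~\cite{sz,lee,halfspaces}. Zhandry~\cite{zhandry} analyzes quantum queries to a random list through the marginals on a few entries.

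Frequencies or weights with matching moments are a standard source of lower bounds for estimating support size~\cite{rrss,wy}. Kayal, Magniez, Sen, and Szab\'o~\cite{kmss} recently combined them with the polynomial method, obtaining quantum lower bounds up to $\Omega(\sqrt N)$ for testing properties of lists of length $N$. They compare two distributions by a hybrid argument, and they bound the probability that the frequencies overflow the list.

\subsection{Our Results and Techniques}

The following is the main theorem of Bun and Thaler~\cite[Theorem 5]{bt}, with a better degree bound. Circuits have polynomial size throughout, while DNFs are restricted only in width.

\begin{theorem}\label{thm:main}
Let $n\ge2$, and let $f\colon\zo^n\to\zo$ have approximate degree $d$. There is a function $g$ on $O(n\log^4n)$ variables, explicitly defined from $f$, with
\[\adeg(g)=\Omega\big(\sqrt{nd}\cdot\log n\big),\qquad\text{and in particular}\qquad\adeg(g)=\Omega\big(n^{1/3}d^{2/3}\log n\big).\]
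Furthermore:
\begin{enumerate}[(a)]
\item A circuit of depth $k$ for $f$ gives a circuit of depth $k+3$ for $g$.
\item A monotone circuit of depth $k$ for $f$ with $\AND$ gates at the bottom gives such a circuit of depth $k+2$ for $g$.
\item A monotone DNF of width $w$ for $f$ gives a monotone DNF of width $O(w\log^2n)$ for $g$.
\end{enumerate}
\end{theorem}

Iteration gives the $\Omega(n^{1-\delta})$ lower bound for AC$^0$, in depth $O(\log(1/\delta))$.

\begin{theorem}\label{thm:acz}
For each constant integer $k\ge1$, there is an explicit function on $O(n\log^{4k}n)$ variables with approximate degree $\Omega(n^{1-2^{-k}})$ that has both a monotone circuit of depth $2k+1$ and a monotone DNF of width $O(\log^{2k}n)$.
\end{theorem}

Our contribution is the proof. The exponent in Theorem~\ref{thm:main} is the one found in~\cite{bkt} for Surjectivity, and we too obtain it from exponential tails.

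\subsubsection{The Construction}

We use essentially the function of~\cite{bt}. Each variable $x_i$ of $f$ owns $\ell=O(\log n)$ symbols, and a list represents $x_i=1$ when all of them occur. We also give each symbol a \emph{twin}, which the function ignores.

\subsubsection{The Analysis}

Suppose that a polynomial $p$ of degree $D$ approximates $g$. For each $x$ we define a random list that usually represents $x$. The average of $p$ over this list then approximates $f(x)$, and we want its degree in $x$ to be much less than $D$.

Take two distributions whose first $m$ moments agree, where $\mu_0$ is usually zero and $\mu_1$ is always at least one. Give the symbols of $x_i$ independent weights from $\mu_{x_i}$, and give their twins weights from $\mu_{1-x_i}$. Fill the list with independent samples, choosing symbol $r$ with probability $\lambda_r/S$, where $\lambda_r$ is its weight and $S$ is the total weight. A monomial of $p$ reads at most $D$ entries, and $D$ entries take the values $r_1,\dots,r_D$ with probability
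\[\lambda_{r_1}\cdots\lambda_{r_D}\,/\,S^D.\]
The expectation of the numerator depends on $x_i$ only if one of its symbols or their twins is repeated more than $m$ times. It therefore depends on at most $D/(m+1)$ bits of $x$.

The only obstacle is the denominator, and \emph{we cancel it by multiplying the probability of each weight vector by $S^D$}. Because of the twins, the new normalizing constant does not depend on $x$. It remains to see that the list still represents $x$. Constant failure probability is enough here, so Markov's inequality suffices to control $S$.

\subsection{Paper Organization}

Section~\ref{sec:prelims} recalls some elementary facts, and Section~\ref{sec:construction} defines $g$. Section~\ref{sec:analysis} contains the entire lower bound. Section~\ref{sec:apps} applies it to DNFs of constant width.

\section{Preliminaries}\label{sec:prelims}

We write $[n]=\{1,\dots,n\}$ and $\log=\log_2$. Composing an approximating polynomial with a fixed univariate polynomial shows that $\adeg_{1/6}(f)=\Theta(\adeg(f))$. In particular, the $\pm1$ convention of~\cite{bt}, which amounts to using $\adeg_{1/6}$, changes only constants.

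\medskip\noindent\textbf{Trigonometric Polynomials.}
A trigonometric polynomial of degree at most $a$ will mean a function $T(\theta)=\sum_{|h|\le a}T_h\,e^{2\iu h\theta}$. Thus $\sin^2\theta$ and $\cos^2\theta$ have degree $1$. Summing geometric series shows that if $T$ has degree less than $M$, then
\begin{equation}\label{eq:grid}
\sum_{j=0}^{M-1}T(\alpha+\pi j/M)=M\cdot T_0\qquad\text{for every real }\alpha.
\end{equation}
For an integer $a\ge1$, the normalized Fej\'er kernel is
\[F_a(\theta)=\Big|\frac1a\sum_{j=0}^{a-1}e^{2\iu j\theta}\Big|^2=\Big(\frac{\sin a\theta}{a\sin\theta}\Big)^2.\]
It has degree $a-1$ and constant term $1/a$, and $0\le F_a\le F_a(0)=1$. In particular, $|\sin a\theta|\le a|\sin\theta|$.

\section{From Lists of Symbols to Circuits}\label{sec:construction}

Fix $f\colon\zo^n\to\zo$ with $n\ge2$, and positive integers $\ell,N,c$. Let $R=n\ell$, and let $\Gamma=[n]\times[\ell]\times\zo$ be an alphabet of $2R$ symbols. A list $s\in\Gamma^N$ represents the string $\dec(s)\in\zo^n$ given by
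\[\dec(s)_i=1\iff\text{each of }(i,1,0),\dots,(i,\ell,0)\text{ occurs in }s.\]
The symbols $(i,j,1)$ are the twins.

To write lists in bits, let $B=\lceil(2R)^{1/c}\rceil$ and name the symbols by distinct strings in $[B]^c$. If symbol $r$ has the name $(z_1,\dots,z_c)$, put $A_r=\{(1,z_1),\dots,(c,z_c)\}\subseteq[c]\times[B]$. Let $\enc(s)=(u_1,\dots,u_N)$, where $u_h\in\zo^{[c]\times[B]}$ is the indicator vector of $A_{s_h}$.

\begin{definition}\label{def:g}
The function $g$ on $cBN$ variables is
\[g(u)=f(y_1,\dots,y_n),\qquad\text{where}\qquad y_i=\bigwedge_{j\in[\ell]}\ \bigvee_{h\in[N]}\ \bigwedge_{v\in A_{(i,j,0)}}u_{h,v}.\]
\end{definition}

\begin{proposition}\label{prop:g}
We have $g(\enc(s))=f(\dec(s))$ for all $s\in\Gamma^N$. If $\ell$ and $N$ are polynomial in $n$, then $g$ satisfies (a) and (b) of Theorem~\ref{thm:main}. A monotone DNF of width $w$ for $f$ gives one of width $w\ell c$ for $g$.
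\end{proposition}

\begin{proof}
The sets $A_r$ are distinct and of equal size, so $A_r\subseteq A_{s_h}$ exactly when $s_h=r$. This gives the identity. The definition places three monotone layers under $f$, the lowest consisting of $\AND$ gates. The highest also consists of $\AND$ gates, so in case (b) it merges with the bottom layer of $f$. Finally, a monotone term of width $w$ becomes a conjunction of $w\ell$ monotone DNFs of width $c$, which we expand by distributivity.
\end{proof}

\section{Analyzing the Construction on Random Lists}\label{sec:analysis}

\begin{theorem}\label{thm:amp}
Let $K$ and $\ell$ be positive integers with $(K/36)^\ell\ge20n$. Let $R=n\ell$ and $N=\lceil160KR\ln(20R)\rceil$. For every $c$, the function of Definition~\ref{def:g} satisfies
\[\adeg_{1/6}(g)\ge\sqrt{R\cdot\adeg(f)}\,\big/\,K^2.\]
\end{theorem}

We first deduce the results of the introduction, for which $K=72$.

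\begin{proof}[Proof of Theorem~\ref{thm:main} assuming Theorem~\ref{thm:amp}]
Add irrelevant variables to $f$ so that it has $n'=n\lceil\log n\rceil$ of them. This does not affect its approximate degree, depth, or width. Apply Theorem~\ref{thm:amp} with $K=72$, $\ell=\lceil\log(20n')\rceil$, and $c=\lceil\log(2R)\rceil$. Then $R=n'\ell=\Theta(n\log^2n)$, $N=O(n\log^3n)$, and $B=2$. So $g$ has $O(n\log^4n)$ variables and approximate degree $\Omega(\sqrt{nd}\log n)$, and $\sqrt{nd}\ge n^{1/3}d^{2/3}$ because $d\le n$. Proposition~\ref{prop:g} gives (a)--(c).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:acz}]
Start from the function $x_1$ on $n$ variables. It has approximate degree $1$ and is computed by one $\AND$ gate of fan-in $1$. Apply Theorem~\ref{thm:main} a total of $k$ times. Each round takes approximate degree $d$ to $\Omega(\sqrt{nd})$, adds $2$ to the depth, and multiplies the width by $O(\log^2n)$ and the number of variables by $O(\log^4n)$.
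\end{proof}

The exact tradeoffs in~\cite[Theorems 3 and 4]{bt} follow by starting instead from the base case used there. It is a monotone DNF of polynomial size, width $O(\log n)$, and approximate degree $\Omega(n^{2/3}\log^{1/3}n)$, obtained from the negation of Element Distinctness~\cite{as,asym} by treating negated literals as new variables. After $k-1$ rounds we have $O(n\log^{4k-4}n)$ variables, depth $2k$, width $O(\log^{2k-1}n)$, and approximate degree $\Omega(n^{1-2^{1-k}/3})$. For every $k\ge2$, this exponent exceeds the exponent $1-2^{k-1}/3^k$ of~\cite{bt}.

\medskip
The proof of Theorem~\ref{thm:amp} has three steps. Step 1 assigns a random list to each $x\in\zo^n$. Step 2 shows that averaging over it lowers degree. Step 3 shows that it usually represents $x$.

\subsection{Step 1: A Random List for Each Input}

We need one univariate lemma, which plays the role of the dual polynomial for $\OR$ in~\cite{bt,bkt}. It is proved in Section~\ref{sec:moments}.

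\begin{lemma}\label{lem:moments}
Let $m\ge1$ and $K\ge6$ be integers, and let $\tau=1/(K^2m)$. There are finitely supported probability distributions $\mu_0$ on $[0,\infty)$ and $\mu_1$ on $[1,\infty)$ such that
\begin{align}
\E_{t\sim\mu_0}[t^a]&=\E_{t\sim\mu_1}[t^a]&&\text{for }a=0,1,\dots,m,\label{eq:match}\\
\sum_t t\,e^{\tau t}\mu_b(t)&\le4K&&\text{for }b=0,1,\label{eq:mean}\\
\sum_{t>0}e^{\tau t}\mu_0(t)&\le36/K.\label{eq:zero}
\end{align}
\end{lemma}

Take $K,\ell,R,N$ as in Theorem~\ref{thm:amp}, and note that $K>36$. Fix integers $m\ge1$ and $D\ge0$ with
\begin{equation}\label{eq:budget}
K^2mD\le R-1,
\end{equation}
and take $\mu_0,\mu_1,\tau$ from the lemma.

Given $x\in\zo^n$, define the \emph{type} of a symbol $r=(i,j,b)$ to be $x(r)=x_i\oplus b$. Let $\pi_x$ be the distribution of a weight vector $\lambda=(\lambda_r)_{r\in\Gamma}$ with independent coordinates $\lambda_r\sim\mu_{x(r)}$, and write $S=S(\lambda)=\sum_r\lambda_r$. For every $x$ there are exactly $R$ symbols of each type. Hence $S\ge R$ always, and
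\[Z:=\E_{\lambda\sim\pi_x}[S^D]\quad\text{does not depend on }x.\]

\begin{definition}
To sample a list $s\sim P_x$, first draw $\lambda$ from the probability distribution
\[\nu_x(\lambda)=\pi_x(\lambda)\cdot S(\lambda)^D/Z.\]
Then draw $s_1,\dots,s_N\in\Gamma$ independently, each equal to $r$ with probability $\lambda_r/S$.
\end{definition}

\subsection{Step 2: Averaging Lowers the Degree}

\begin{proposition}\label{prop:degree}
If $p$ is a polynomial of degree at most $D$, then $q(x):=\E_{s\sim P_x}[p(\enc(s))]$ agrees on $\zo^n$ with a polynomial of degree at most $D/(m+1)$.
\end{proposition}

\begin{proof}
Each monomial of $p$ reads at most $D$ entries of the list, and $D\le N$ by~\eqref{eq:budget}. So $p(\enc(s))$ is a linear combination of indicators of events $\{s_{h_1}=r_1,\dots,s_{h_D}=r_D\}$ involving exactly $D$ distinct positions. Fix such an event, and let $a_r$ be the number of times $r$ appears among $r_1,\dots,r_D$. The probability of the event under $P_x$ is
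\[\E_{\lambda\sim\nu_x}\Big[\frac{\prod_r\lambda_r^{a_r}}{S^D}\Big]=\frac1Z\,\E_{\lambda\sim\pi_x}\Big[\prod_r\lambda_r^{a_r}\Big]=\frac1Z\prod_{r\in\Gamma}\E_{t\sim\mu_{x(r)}}[t^{a_r}].\]
Each factor in the last product depends on at most one bit of $x$, and by~\eqref{eq:match} it is constant unless $a_r\ge m+1$. Since $\sum_ra_r=D$, the probability is a function of at most $D/(m+1)$ bits. It is therefore a polynomial of at most that degree.
\end{proof}

\subsection{Step 3: The List Represents the Input}

\begin{proposition}\label{prop:decode}
For every $x\in\zo^n$, we have $\Pr_{s\sim P_x}[\dec(s)\ne x]\le3/20$.
\end{proposition}

\begin{proof}
Draw $\lambda\sim\nu_x$, fix a symbol $r$, and condition on all the other weights. Their sum $S'$ satisfies $S'\ge R-1\ge D/\tau$, by~\eqref{eq:budget}. Writing $\mu=\mu_{x(r)}$, we get
\begin{equation}\label{eq:conditional}
\Pr[\lambda_r=t\mid\text{other weights}]=\frac{\mu(t)\,(S'+t)^D}{\E_{t'\sim\mu}[(S'+t')^D]}\le\mu(t)\Big(1+\frac t{S'}\Big)^D\le\mu(t)\,e^{\tau t}.
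\end{equation}
It follows that each of the three events below has probability at most $1/20$.
\begin{enumerate}[(i)]
\item \emph{For some $i$ with $x_i=0$, all of $(i,1,0),\dots,(i,\ell,0)$ have positive weight.} By~\eqref{eq:conditional} and~\eqref{eq:zero}, each of these weights is positive with probability at most $36/K$, whatever the others are. So the event has probability at most $n(36/K)^\ell\le1/20$.
\item \emph{$S>160KR$.} By~\eqref{eq:conditional} and~\eqref{eq:mean}, we have $\E[S]\le2R\cdot4K$. Apply Markov's inequality.
\item \emph{$S\le160KR$, but some symbol of type $1$ is missing from $s$.} There are $R$ such symbols, each of weight at least $1$. So the event has probability at most $R\exp(-N/(160KR))\le1/20$.
\end{enumerate}
Suppose that none of these events occurs. If $x_i=1$, then every $(i,j,0)$ has type $1$ and appears in $s$. If $x_i=0$, then some $(i,j,0)$ has weight zero and does not appear. Thus $\dec(s)=x$.
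\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:amp}]
Let $d=\adeg(f)$ and $D=\adeg_{1/6}(g)$, and suppose that $D<\sqrt{Rd}/K^2$. Then $1\le d\le n\le R$, so $m:=\lfloor\sqrt{R/d}\rfloor$ is at least $1$. The integer $K^2mD$ is less than $R$, so~\eqref{eq:budget} holds.

Let $p$ be a polynomial of degree $D$ that approximates $g$ to error $1/6$, and let $q(x)=\E_{s\sim P_x}[p(\enc(s))]$. By Propositions~\ref{prop:g} and~\ref{prop:decode},
\[|q(x)-f(x)|\le1/6+3/20<1/3\qquad\text{for all }x\in\zo^n.\]
By Proposition~\ref{prop:degree}, the degree of $q$ is at most $D/(m+1)<\sqrt{Rd}\big/\sqrt{R/d}=d$. This contradicts the definition of $d$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:moments}}\label{sec:moments}

We sample one nonnegative trigonometric polynomial on two interlaced grids. As in Jackson's classical kernel, a product of two Fej\'er kernels concentrates the mass near zero.

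\begin{proof}
Let $M=Km$ and $L=M-3m\ge M/2$. Define
\[\rho(\theta)=F_L(\theta)\,F_m(\theta)\cos^{2m}\theta,\qquad t(\theta)=M^2\sin^2\theta,\qquad\Theta_b=\Big\{\frac{\pi(j+b/2)}M:j=0,\dots,M-1\Big\}.\]
For $0\le a\le m$, the trigonometric polynomial $\rho\cdot t^a$ has degree at most $(L-1)+(m-1)+m+a<M$. By~\eqref{eq:grid}, it has the same sum over $\Theta_0$ as over $\Theta_1$. Call this sum $W$ when $a=0$, and note that $W\ge\rho(0)=1$.

Let $\mu_b$ be the distribution of $t(\theta)$ when $\theta\in\Theta_b$ is chosen with probability $\rho(\theta)/W$. We have just proved~\eqref{eq:match}. On $\Theta_1$ we have $\sin\theta\ge\sin(\pi/(2M))\ge1/M$, so $\mu_1$ is supported on $[1,\infty)$.

Since $\cos^{2m}\theta\le e^{-m\sin^2\theta}=e^{-\tau t(\theta)}$, and by~\eqref{eq:grid} again,
\[e^{\tau t(\theta)}\rho(\theta)/W\le F_L(\theta)\,F_m(\theta)\qquad\text{and}\qquad\sum_{\theta\in\Theta_b}F_m(\theta)=M/m=K.\]
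Now~\eqref{eq:mean} follows from $t(\theta)F_L(\theta)=(M/L)^2\sin^2L\theta\le4$. For~\eqref{eq:zero}, let $\theta\in\Theta_0\setminus\{0\}$. Then $M\theta$ is a multiple of $\pi$, so $|\sin L\theta|=|\sin3m\theta|\le3m|\sin\theta|$. Hence $F_L(\theta)\le(3m/L)^2\le36/K^2$, and the sum in~\eqref{eq:zero} is at most $(36/K^2)\cdot K$.
\end{proof}

\section{Application: DNFs of Constant Width}\label{sec:apps}

Each round of amplification multiplies the width by $\ell c$. Both factors can be constant if we let $K$ and $B$ be small powers of $n$. This gives a short proof of the main result of~\cite{dnf}.

\begin{theorem}[Sherstov~{\cite[Theorem 1.1]{dnf}}]
For every constant $\delta>0$, there are explicit DNFs on $n$ variables, of constant width and hence polynomial size, with approximate degree $\Omega(n^{1-\delta})$.
\end{theorem}

\begin{proof}
Fix a constant $c$. Given a monotone DNF on $n$ variables with approximate degree $d$, apply Theorem~\ref{thm:amp} with $\ell=c$ and $K=36\lceil(20n)^{1/c}\rceil$. The result is a monotone DNF, at most $c^2$ times as wide, on $cBN=O(n^{1+3/c})$ variables and with approximate degree $\Omega(\sqrt{nd}\cdot n^{-2/c})$.

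Do this $k$ times, starting from $x_1$ on $n$ variables, and let $\gamma=(1+3/c)^k$. Every function along the way has between $n$ and $O(n^\gamma)$ variables, so each round takes approximate degree $d$ to $\Omega(\sqrt{nd}\cdot n^{-2\gamma/c})$. By induction, the last function has width at most $c^{2k}$ and approximate degree $\Omega(n^{1-2^{-k}-4\gamma/c})$. Choose $k$ with $2^{-k}<\delta$, and then $c$ so large that this exponent exceeds $(1-\delta)\gamma$. Adding irrelevant variables gives every input length.
\end{proof}

\section{Future Directions}

Each round costs a polylogarithmic factor in the number of variables, so our argument does not produce an AC$^0$ function of approximate degree $\Omega(n)$, which was the problem posed in~\cite{bt}. We have also treated only constant error. The lower bounds for threshold degree and sign-rank in~\cite{sw} cannot tolerate a constant probability that the list misrepresents $x$. The identity in Step 2 is exact, however, and it would be interesting to know whether it can shorten those proofs as well.

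\end{document}
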